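# Nonlinear Kolmogorov and Bellman equations for jump processes by Picard iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confortola and Fuhrman solved the nonlinear Kolmogorov and Hamilton–Jacobi–Bellman equations of a jump Markov process, for square-integrable data on a general state space, by first developing a theory of backward stochastic differential equations (BSDEs). We show that ordinary Picard iteration suffices. It is a contraction in the supremum norm weighted by the square root of the expected squared data. Existence and uniqueness then need no stochastic calculus. The BSDE representation and the control theorem follow from the Itô isometry.

## 1. The theorem

**The process.** Let $(K,\mathcal K)$ be a measurable space with measurable points, and let $S=[0,T]\times K$. Let $\nu(t,x,dy)$ be a kernel with $\nu(t,x,\{x\})=0$ and $\lambda(t,x):=\nu(t,x,K)\le\Lambda$, where $0<\Lambda<\infty$. Put
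$$\rho(t,x)=\exp\Big(-\int_0^t\lambda(s,x)\,ds\Big)\in[e^{-\Lambda T},1].$$
Under $P^{t,x}$, the jump process $X$ starts from $x$ at time $T_0=t$ and is constant on each interval $[T_n,T_{n+1})$, where $T_n\uparrow\infty$. The pairs $(T_n,X_{T_n})$ form a Markov chain with transition law
$$P^{t,x}(T_1>s)=\frac{\rho(s,x)}{\rho(t,x)},\qquad P^{t,x}(T_1\in ds,\,X_{T_1}\in dy)=\frac{\rho(s,x)}{\rho(t,x)}\,\nu(s,x,dy)\,ds. \tag{1}$$

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\nu(t,x,\cdot))$. Along a path they are taken at $(s,X_s)$. For measurable $v$ on $S$, put
$$\nu v(t,x)=\int v(t,y)\,\nu(t,x,dy),\qquad \mathcal Lv=\nu v-\lambda v,$$
$$\nabla v(t,x)=v(t,\cdot)-v(t,x),\qquad [v]=\big(v^2+\|\nabla v\|^2\big)^{1/2}.$$
Thus $[v]$ is a function on $S$.

**The equation.** Let $g:K\to\mathbb R$ be measurable. Let $f(t,x,a,z)\in\mathbb R$ be defined for $(t,x)\in S$, $a\in\mathbb R$ and $z\in L^2(\nu(t,x,\cdot))$. Write $f_v(t,x)=f(t,x,v(t,x),\nabla v(t,x))$, so that $f_0(t,x)=f(t,x,0,0)$. The hypotheses are those of [CF]:

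- **(H1)** For each bounded measurable $z$, the map $(t,x,a)\mapsto f(t,x,a,z)$ is measurable.
- **(H2)** $|f(t,x,a,z)-f(t,x,a',z')|\le L\big(|a-a'|^2+\|z-z'\|^2\big)^{1/2}$.
- **(H3)** $E^{t,x}\big[g(X_T)^2+\int_t^Tf_0(s,X_s)^2ds\big]<\infty$ for all $(t,x)\in S$.

A *solution* is a measurable $v:S\to\mathbb R$ such that, for all $(t,x)\in S$,
$$E^{t,x}\int_t^T[v]^2(s,X_s)\,ds<\infty, \tag{2}$$
$$v(t,x)=g(x)+\int_t^TF_v(s,x)\,ds,\qquad F_v:=\mathcal Lv+f_v. \tag{3}$$
We set $F_v=0$ where $[v]=\infty$. Under (2) this affects only a null set of times for each $x$, because $P^{0,x}(T_1>T)>0$.

**The BSDE.** Fix $(t,x)$ and use the natural filtration of $X$ from time $t$. Let $\mathcal H$ be the space of predictable fields $Z_s(y)$ with $E^{t,x}\int_t^T\|Z_s\|^2ds<\infty$. Their compensated integrals are defined pathwise:
$$I_s(Z)=\sum_{t<T_n\le s}Z_{T_n}(X_{T_n})-\int_t^s\langle Z_\sigma,1\rangle\,d\sigma .$$
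We seek a progressive $Y$ with $E^{t,x}\int_t^TY_s^2ds<\infty$ and a field $Z\in\mathcal H$ such that, almost surely,
$$Y_s+I_T(Z)-I_s(Z)=g(X_T)+\int_s^Tf(\sigma,X_\sigma,Y_\sigma,Z_\sigma)\,d\sigma,\qquad t\le s\le T. \tag{4}$$

**The control problem.** Let $U$ be a nonempty measurable space. Let $l(t,x,u)\in\mathbb R$ and $r(t,x,y,u)\in[0,C_r]$ be measurable, with $C_r\ge1$. A *control* is a predictable $U$-valued process $u$. As in [CF, Hypothesis 5.1], assume that:

- $\inf_ul(t,x,u)>-\infty$, and (H3) holds with $f_0=\inf_ul$;
- for some $\alpha>1$, $\int_t^T|l(s,X_s,u_s)|\,ds\in L^\alpha(P^{t,x})$ for all $(t,x)$ and all controls.

For a control $u$, put $R_s(y)=r(s,X_{s-},y,u_s)-1$. Its likelihood process and cost are
$$D_s=e^{-\int_t^s\langle R_\sigma,1\rangle d\sigma}\prod_{t<T_n\le s}\big(1+R_{T_n}(X_{T_n})\big),$$
$$J(t,x,u)=E^{t,x}\Big[D_T\Big(g(X_T)+\int_t^Tl(s,X_s,u_s)\,ds\Big)\Big].$$
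The Hamilton–Jacobi–Bellman (HJB) equation is (3) with $f$ equal to
$$H(t,x,z)=\inf_{u\in U}\big\{l(t,x,u)+\langle z,r(t,x,\cdot,u)-1\rangle\big\}.$$
We take $H$ to be measurable in the sense of (H1). This is used tacitly in [CF, Lemma 5.5]. Section 6 shows that existence can fail without it, and that nothing else in the control theorem needs it.

**Theorem** ([CF, Theorems 4.4 and 5.6]).

**(A)** *Under (H1)–(H3), there is exactly one solution $v$ of (2)–(3).*

**(B)** *Under the same hypotheses, for each $(t,x)$ the BSDE (4) has exactly one solution up to null sets. It is*
$$Y_s=v(s,X_s),\qquad Z_s=\nabla v(s,X_{s-}).$$

**(C)** *The HJB equation has exactly one solution $v$, and $v(t,x)\le J(t,x,u)$ for every control $u$. Suppose a control $u^*$ attains the infimum in $H(s,X_{s-},\nabla v(s,X_{s-}))$, $P^{t,x}$-a.s. for a.e. $s$. Then $v(t,x)=J(t,x,u^*)$, so $u^*$ is optimal and $v(t,x)$ is the value.*

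Section 6 also recovers [CF, Theorem 3.4], which solves (4) assuming (H3) at a single starting point.

## 2. Earlier proofs and what is new

For bounded data, (3) is solved by a classical contraction in the supremum norm [P], [Br, Ch. VII]. For the full theorem, the simplest proof I know is still that of Confortola and Fuhrman [CF]. It has six stages:

1. martingale representation;
2. solution of a linear BSDE, with localization;
3. a contraction in a space of processes;
4. a stability estimate for BSDEs;
5. a second contraction, for (3) with bounded data;
6. truncation of $f$ and $g$, and passage to the limit in each term of (3).

Bandini and Confortola [BC] also take the BSDE route, for semi-Markov processes. Cohen and Szpruch [CS] relate BSDEs for finite chains to ODEs. Barrasso and Russo [BR] treat general Markov processes on Polish spaces, with nonlinearities that in our setting depend on $z$ only through $\|z\|$.

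Confortola, Fuhrman and Jacod [CFJ] solve point-process BSDEs and control problems without martingale representation. They use an infinite system of ODEs indexed by jump histories, together with stochastic a priori estimates. They assume a Lusin mark space and an $L^1$-Lipschitz condition in $z$, which is stronger than (H2).

Weighted supremum norms are standard in dynamic programming [W], [GH]. There one assumes that the data are dominated by a weight satisfying a drift condition, which for bounded rates amounts to $\nu w\le cw$. Hypothesis (H3) does not supply such a weight. For the unit Poisson process, $g(n)=(n!)^{1/4}$ and $f=0$ satisfy (H3), whereas the drift condition forces $w(n)\le c^nw(0)$.

**What is new here is the proof.** The expectation in (H3) automatically satisfies a *time-integrated* drift condition (Lemma 3), and this is enough for Picard iteration. One deterministic contraction and one pointwise inequality then give (A), in place of the six stages above.

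The other ingredients are classical. Lemma 2 is Feller's minimal-solution argument [F], [FMS]. The exponential factor in the norm is Bielecki's [Bi]. The equation for $v^2$ is the carré du champ identity, also central in [BR]. Part (C) ends with the usual verification identity, as in [CF].

## 3. Three lemmas

The first lemma only ensures that the integrands in (3) and (4) are measurable.

**Lemma 1.** *Let $t,x,a$ be measurable functions of a parameter $\theta\in(\Theta,\mathcal T)$, and let $z_\theta(y)$ be jointly measurable. Then $f(t,x,a,z_\theta)$ is measurable on $\{\theta:\|z_\theta\|<\infty\}$.*

*Proof.* The function $z$ is $\mathcal T\otimes\sigma(\mathcal K_0)$-measurable for some countable algebra $\mathcal K_0\subset\mathcal K$. The rational-valued $\mathcal K_0$-simple functions $\zeta_1,\zeta_2,\dots$ are dense in $L^2(\sigma(\mathcal K_0),\mu)$ for every finite measure $\mu$. By (H2),
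$$f(t,x,a,z_\theta)=\inf_j\big\{f(t,x,a,\zeta_j)+L\|z_\theta-\zeta_j\|\big\},$$
and each term is measurable in $\theta$. ∎

**Lemma 2.** *For measurable $b:K\to[0,\infty)$ and $h:S\to[0,\infty]$, the function*
$$W(t,x)=E^{t,x}\Big[b(X_T)+\int_t^Th(s,X_s)\,ds\Big]$$
*is measurable and satisfies*
$$(\rho W)(t,x)=\rho(T,x)b(x)+\int_t^T\rho(s,x)\,(h+\nu W)(s,x)\,ds. \tag{5}$$
*Moreover, $W\le\psi$ for every measurable $\psi:S\to[0,\infty]$ that satisfies (5) with "$\ge$".*

*Proof.* Let
$$W_n(t,x)=E^{t,x}\Big[b(X_T)1_{\{T_n>T\}}+\int_t^{T\wedge T_n}h(s,X_s)\,ds\Big].$$
Then $W_0=0$ and $W_n\uparrow W$. Condition on the first jump and use (1). This shows that $\rho W_{n+1}$ is the right side of (5) with $W_n$ in place of $W$. By induction, $W_n$ is measurable and $W_n\le\psi$. Let $n\to\infty$. ∎

Write $\mathcal A=\partial_t+\mathcal L$. We apply $\mathcal A$ to functions that are absolutely continuous in time, and relations involving it hold for each $x$ and a.e. $t$. Since $\partial_t(\rho\psi)+\rho\,\nu\psi=\rho\,\mathcal A\psi$, Lemma 2 gives
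$$W<\infty\text{ on }S\quad\Longrightarrow\quad\mathcal AW=-h, \tag{6}$$
and, taking $b=0$,
$$\psi\ge0,\ \ \mathcal A\psi\le-h\quad\Longrightarrow\quad E^{t,x}\int_t^Th(s,X_s)\,ds\le\psi(t,x). \tag{7}$$

**Lemma 3 (the weight).** *Take $b=g^2$ in Lemma 2, and let $c=e^{\Lambda T}(2+T+2\Lambda T)$. For measurable $k,d:S\to\mathbb R$:*

*(i) if $k^2\le h$, then $\big(|g(x)|+\int_t^T|k(s,x)|\,ds\big)^2\le c\,W(t,x)$;*

*(ii) if $d^2\le W$, then $\int_t^T[d]^2(s,x)\,ds\le c\,W(t,x)$.*

*Proof.* By (5), $\rho W$ is nonincreasing in time. Since $e^{-\Lambda T}\le\rho\le1$, (5) gives
$$\sup_{t\le s\le T}W(s,x)\le e^{\Lambda T}W(t,x),\qquad g(x)^2+\int_t^T(h+\nu W)(s,x)\,ds\le e^{\Lambda T}W(t,x). \tag{8}$$
For (i), Cauchy–Schwarz bounds the left side by $(1+T)\big(g(x)^2+\int_t^Th(s,x)\,ds\big)$. For (ii), integrate the inequality $[d]^2\le(1+2\Lambda)W+2\nu W$. In both cases apply (8). ∎

## 4. Proof of (A)

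Let $\kappa=L+\sqrt\Lambda$. By (H2) and Cauchy–Schwarz, wherever $[v]$ and $[w]$ are finite,
$$|F_v-F_w|\le\kappa\,[v-w]. \tag{9}$$
Fix any measurable $h\ge f_0^2$ for which the function $W$ of Lemma 3 is finite everywhere. By (H3), $h=f_0^2$ is one such choice.

**Step 1: contraction.** Put $\beta=2c\kappa^2$. Let $B$ be the Banach space of measurable $v$ such that
$$|v(t,x)|\le M e^{-\beta t}\sqrt{W(t,x)}\quad\text{on }S$$
for some constant $M\ge0$. The least such $M$ is the norm $\|v\|_B$. Let $\Phi v$ denote the right side of (3).

For $0\ne d\in B$, apply Lemma 3(ii) to $e^{\beta t}d/\|d\|_B$. This gives
$$\int_t^Te^{2\beta s}[d]^2(s,x)\,ds\le c\,\|d\|_B^2\,W(t,x).$$
In particular, $[d](s,x)$ is finite for a.e. $s$. For $v,w\in B$, (9) and Cauchy–Schwarz now yield
$$\int_t^T|F_v-F_w|(s,x)\,ds\le\kappa\,\frac{e^{-\beta t}}{\sqrt{2\beta}}\sqrt{cW(t,x)}\,\|v-w\|_B=\tfrac12e^{-\beta t}\sqrt{W(t,x)}\,\|v-w\|_B. \tag{10}$$
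Also $\|\Phi0\|_B\le\sqrt c\,e^{\beta T}$, by Lemma 3(i) with $k=f_0$. The function $\Phi v$ is measurable by Lemma 1 and Fubini's theorem.

Thus $\Phi$ is a $\frac12$-contraction of $B$. Its unique fixed point $v$ satisfies (3). Since $\|v\|_B\le2\|\Phi0\|_B$,
$$v^2\le4c\,e^{2\beta T}\,W. \tag{11}$$

**Step 2: the fixed point satisfies (2).** By (3), $\mathcal Av=-f_v$. Expanding the square gives
$$\mathcal A(v^2)=\|\nabla v\|^2+2v\,\mathcal Av=[v]^2-v^2-2vf_v .$$
By (H2),
$$2|vf_v|\le2|v|\,|f_0|+2L|v|\,[v]\le f_0^2+(1+2L^2)v^2+\tfrac12[v]^2.$$
With $\gamma=2+2L^2$, it follows that
$$\mathcal A(e^{\gamma t}v^2)\ge e^{\gamma t}\big(\tfrac12[v]^2-f_0^2\big)\ge\tfrac12[v]^2-e^{\gamma T}h .$$
Let $C=4c\,e^{(2\beta+\gamma)T}$ and $\psi=CW-e^{\gamma t}v^2$. Then $\psi\ge0$ by (11). Since $C\ge e^{\gamma T}$, (6) gives $\mathcal A\psi\le-\frac12[v]^2$. Hence, by (7),
$$E^{t,x}\int_t^T[v]^2(s,X_s)\,ds\le2C\,W(t,x)<\infty .$$

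**Step 3: uniqueness.** Given two solutions $v_1,v_2$, choose
$$h=f_0^2+F_{v_1}^2+F_{v_2}^2 .$$
Since $|F_{v_i}|\le|f_0|+\kappa[v_i]$, the corresponding $W$ is finite by (2) and (H3). By (3) and Lemma 3(i), $v_i^2\le cW$. So $v_1$ and $v_2$ are fixed points of $\Phi$ in the same space $B$, and they coincide. ∎

## 5. Proofs of (B) and (C)

Fix $(t,x)$ and write $E=E^{t,x}$. We use one standard fact, the Itô isometry for the jump measure of $X$, whose compensator is $\nu(s,X_{s-},dy)\,ds$ (see [J] and [IW, §II.3]):

> For $Z,Z'\in\mathcal H$, the process $I(Z)$ is a square-integrable martingale, and $E[I_T(Z)I_T(Z')]=E\int_t^T\langle Z_s,Z'_s\rangle\,ds$.

**Existence in (B).** Put $Y_s=v(s,X_s)$ and $Z_s=\nabla v(s,X_{s-})$. They have the required integrability by (2). Between jumps, (3) gives
$$dY_s=-\big(\langle Z_s,1\rangle+f(s,X_s,Y_s,Z_s)\big)\,ds.$$
At $T_n$, the process $Y$ jumps by $Z_{T_n}(X_{T_n})$. Adding these finitely many pieces and using $Y_T=g(X_T)$ gives (4).

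**Uniqueness in (B).** Let $\bar Y,\bar Z$ be the differences of two solutions, and let $\varphi$ be the difference of their $f$-terms. Then $\varphi^2\le L^2(\bar Y^2+\|\bar Z\|^2)$, so $m(s):=E\int_s^T\varphi_\sigma^2\,d\sigma$ is finite. Subtract the two equations and square. The martingale increment is orthogonal to $\bar Y_s$, so
$$E\bar Y_s^2+E\int_s^T\|\bar Z_\sigma\|^2d\sigma=E\Big(\int_s^T\varphi_\sigma\,d\sigma\Big)^2. \tag{12}$$
Choose $\delta>0$ with $L^2(\delta^2+\delta)<1$. Suppose $m(t_2)=0$, and let $t_1=\max(t,t_2-\delta)$. For $s\in[t_1,t_2]$, the right side of (12) is at most $\delta\,m(t_1)$. Therefore $m(t_1)\le L^2(\delta^2+\delta)\,m(t_1)$, which forces $m(t_1)=0$.

Starting from $m(T)=0$, we reach $m(t)=0$ in finitely many steps. Then $\bar Z=0$ by (12), and $\bar Y=0$ by (4). ∎

**Proof of (C).** The function $H$ is finite at $z=0$ and is an infimum of $C_r\sqrt\Lambda$-Lipschitz functions of $z$. It is therefore finite and satisfies (H2). So (A) gives the unique solution $v$. Let $Z_s=\nabla v(s,X_{s-})$ and fix a control $u$.

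Let $N$ be the number of jumps in $(t,T]$. Induction using (1) gives $P^{t,x}(N\ge n)\le(\Lambda(T-t))^n/n!$. Hence $\sup_sD_s\le e^{\Lambda T}C_r^N$ has moments of all orders. By Hölder's inequality, all expectations below are finite.

Differentiating $D$ between jumps and adding its jumps gives $D=1+I(D_-R)$, where $D_-R\in\mathcal H$. So $D$ is a martingale of mean one. The isometry and the martingale property give
$$E[D_TI_T(Z)]=E\int_t^TD_s\langle Z_s,R_s\rangle\,ds=E\Big[D_T\int_t^T\langle Z_s,R_s\rangle\,ds\Big].$$
Multiply (4) at $s=t$ by $D_T$ and take expectations. We obtain
$$J(t,x,u)-v(t,x)=E\Big[D_T\int_t^T\big\{l(s,X_s,u_s)+\langle Z_s,R_s\rangle-H(s,X_s,Z_s)\big\}\,ds\Big].$$
Since $X_s=X_{s-}$ except at finitely many times, the expression in braces is nonnegative a.e. It vanishes a.e. for $u=u^*$. ∎

## 6. Two complements

### A single starting point

Suppose (H3) holds only at $(t_0,x_0)$. Then (4) still has a unique solution under $P^{t_0,x_0}$, as asserted in [CF, Theorem 3.4].

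To see this, take $h=f_0^2$ and $G=\{W<\infty\}$. Lemmas 2 and 3 allow infinite $W$. If $(t,x)\in G$, then (8) shows that $[t,T]\times\{x\}\subset G$. It also shows that $(s,y)\in G$ for $\nu(s,x,dy)\,ds$-a.e. $(s,y)$ with $s\ge t$. By (1), the path $(s,X_s)$ started at $(t_0,x_0)$ therefore stays in $G$ almost surely.

Run Step 1 on functions vanishing off $G$, setting $\Phi v=0$ off $G$. The estimates at points of $G$ are unchanged, so the fixed point satisfies (3) on $G$.

In Step 2, $\psi=+\infty$ off $G$, and the computation is unchanged on each segment $[t,T]\times\{x\}\subset G$. Thus $\psi$ satisfies (5) with "$\ge$" for the data $0$ and $\frac12[v]^2$. Lemma 2 gives (2) on $G$.

The proof of (B) uses only (2) at the starting point and (3) along the path, so it applies as written.

### Measurability of the Hamiltonian

Condition (H1) for $H$ is automatic if $U$ is countable, or if $U$ is separable metric and $l,r$ are continuous in $u$. In both cases the infimum can be taken over a fixed countable set.

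It cannot simply be dropped. Take $K=[0,1]\cup\{2\}$ and $U=[0,1]$. Let $\Gamma\subset[0,1]^2$ be a Borel set whose first projection $A$ is not Borel. Let state $2$ be absorbing, and let $\nu(t,x,\cdot)=\delta_2$ for $x\in[0,1]$. Put
$$l=0,\qquad g=1_{\{2\}},\qquad r(t,x,y,u)=1-1_\Gamma(x,u).$$
All the other control hypotheses hold. The HJB equation forces $v(t,2)=1$, and then becomes a scalar Lipschitz ODE for each $x\in[0,1]$. Its solution is $0$ for $x\in A$ and $1-e^{-(T-t)}$ for $x\notin A$. So no measurable solution exists.

The other assertions of (C) hold without (H1). If $v$ is any solution, then $F_v=-\partial_tv$ for each $x$ and a.e. $t$. Difference quotients of $v$ therefore provide jointly measurable versions of $F_v$ and of $f_v=F_v-\mathcal Lv$. With these versions, the weight of Step 3 and estimate (10) give uniqueness. The pathwise identity (4) and the verification argument are unchanged.

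## References

- **[BC]** E. Bandini, F. Confortola, *Optimal control of semi-Markov processes with a backward stochastic differential equations approach*, arXiv:1311.1063.
- **[BR]** A. Barrasso, F. Russo, *BSDEs with no driving martingale, Markov processes and associated Pseudo Partial Differential Equations. Part II: Decoupled mild solutions and examples*, arXiv:1704.03650.
- **[Bi]** A. Bielecki, *Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires*, Bull. Acad. Polon. Sci. Cl. III 4 (1956).
- **[Br]** P. Brémaud, *Point Processes and Queues*, Springer, 1981.
- **[CF]** F. Confortola, M. Fuhrman, *Backward stochastic differential equations associated to jump Markov processes and applications*, Stochastic Process. Appl. 124 (2014); arXiv:1302.0679. Numbering follows the arXiv version.
- **[CFJ]** F. Confortola, M. Fuhrman, J. Jacod, *Backward stochastic differential equation driven by a marked point process: an elementary approach with an application to optimal control*, Ann. Appl. Probab. 26 (2016), 1743–1773.
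- **[CS]** S. N. Cohen, L. Szpruch, *On Markovian solutions to Markov chain BSDEs*, arXiv:1111.5739.
- **[F]** W. Feller, *On the integro-differential equations of purely discontinuous Markoff processes*, Trans. Amer. Math. Soc. 48 (1940).
- **[FMS]** E. A. Feinberg, M. Mandava, A. N. Shiryaev, *On solutions of Kolmogorov's equations for nonhomogeneous jump Markov processes*, arXiv:1301.6998.
- **[GH]** X. Guo, O. Hernández-Lerma, *Continuous-Time Markov Decision Processes*, Springer, 2009.
- **[IW]** N. Ikeda, S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed., North-Holland, 1989.
- **[J]** J. Jacod, *Multivariate point processes: predictable projection, Radon–Nikodym derivatives, representation of martingales*, Z. Wahrsch. Verw. Gebiete 31 (1975).
- **[P]** S. R. Pliska, *Controlled jump processes*, Stochastic Process. Appl. 3 (1975).
- **[W]** J. Wessels, *Markov programming by successive approximations with respect to weighted supremum norms*, J. Math. Anal. Appl. 58 (1977).
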